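# Isotropic states beyond clean intersections, and a topological non-vanishing threshold for relative Poincaré series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioos proved an asymptotic expansion for products of isotropic states with clean intersection. He deduced that the relative Poincaré series of a closed geodesic is non-zero when its weight $2p$ exceeds an unspecified threshold. We improve both results. For every Fuchsian group, the threshold can be taken to be $p\ge 4\cdot10^8I$, where $I$ is the number of self-crossings, apart from a parity obstruction. The same bound gives real linear independence for several geodesics. We also extend the asymptotic expansion to arbitrary real-analytic intersections.

## 1. Introduction

### 1.1 Known results

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$, with prequantum bundle $L$, auxiliary bundle $E$ and generalized Bergman kernel $P_p$, as in [Io]. A *Bohr–Sommerfeld submanifold* is an isotropic immersion $\iota:\Lambda\to X$ of a compact manifold, with a parallel unit section $\zeta$ of $\iota^*L$. Its *isotropic state* with amplitude $f\in C^\infty(\Lambda,\iota^*E)$ is
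$$s_{f,p}=\int_\Lambda P_p(\cdot,\iota y)\,\zeta^pf(y)\,dv_\Lambda(y).$$

Suppose that two such submanifolds, of dimensions $d_1,d_2$, meet cleanly in dimension $l$. Ioos [Io, Theorems 1.2 and 4.4] proves that the product of their states has a full expansion starting at order $p^{n-(d_1+d_2-l)/2}$. This extends the Kähler Lagrangian case of Borthwick, Paul and Uribe [BPU]. Tiba [Ti] recently computed the second coefficient for the norm of a Lagrangian state. These results do not cover non-clean intersections.

The application, called "our main theorem" in [Io, §6], is as follows. Let $\Gamma\subset PSL_2(\mathbb R)$ be discrete. For a geodesic line $\alpha\subset\mathbb H$, let $Q_\alpha$ be the real quadratic form of discriminant $1$ vanishing at its endpoints. It is unique up to sign, and we view it as a polynomial of degree at most $2$.

A *closed geodesic* $\gamma$ means the $\Gamma$-orbit of the unoriented axis $\alpha$ of a hyperbolic element. Let $g_\alpha$ generate the group of translations along $\alpha$ in $\Gamma$. For $p\ge2$ put
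$$\Theta_{\gamma,p}(z)=\sum_{g\in\langle g_\alpha\rangle\backslash\Gamma}Q_\alpha(gz)^{-p}g'(z)^p .$$
This series converges absolutely and locally uniformly. It is a non-zero multiple of the isotropic state of $\gamma$.

Theorem 6.7 of [Io] states that $\Theta_{\gamma,p}\ne0$ for $p>p_0(\Gamma,\gamma)$. For compact surfaces this is due to [BPU]. Barron [Ba] and Ioos, Lu, Ma and Marinescu [ILMM] extend it to other locally symmetric spaces. In these works $p_0$ is unspecified, and it comes from error terms that depend on the geometry of both the quotient and the geodesic.

One exception must be added to that statement. Call $\gamma$ *reciprocal* if some element of $\Gamma$ reverses $\alpha$. An example is the geodesic of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\in PSL_2(\mathbb Z)$. If $\gamma$ is reciprocal and $p$ is odd, the terms cancel in pairs and $\Theta_{\gamma,p}=0$.

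### 1.2 New results

Let $\gamma_1,\dots,\gamma_q$ be distinct closed geodesics. Let $I$ be the number of $\Gamma$-orbits of unordered pairs of crossing lines in $\gamma_1\cup\dots\cup\gamma_q$. For torsion-free $\Gamma$ this is the number of double points, with multiplicity. It does not depend on the hyperbolic structure.

**Theorem A.** *Let $\Gamma\subset PSL_2(\mathbb R)$ be any discrete group and let $p\ge2$. If $p$ is odd, assume that no $\gamma_i$ is reciprocal. Then $\Theta_{\gamma_1,p},\dots,\Theta_{\gamma_q,p}$ are linearly independent over $\mathbb R$, and in particular non-zero, in each of the following cases.*

*(a) $p\ge4\cdot10^8\,I$.*

*(b) $\Gamma$ has finite covolume and $p\ge C_\Gamma\,\ell^2$, where $\ell$ is the total length of the $\gamma_i$ and $C_\Gamma$ depends only on $\Gamma$.*

*(c) $\Gamma=PSL_2(\mathbb Z)$ and $p\ge2\cdot10^8(h_1+\dots+h_q)^2$, where $h_i$ is the period length of the continued fraction of an endpoint of a line of $\gamma_i$.*

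In (a) the constant is absolute, so one threshold works over the whole Teichmüller space. In (c) the threshold does not involve the discriminant or the size of the partial quotients.

Polynomial growth is necessary for independence. On a closed surface of genus $2$, the forms of weight $2p$ have real dimension $4p-2$. So the $4p$ shortest closed geodesics satisfy a relation, and they have $\ell=O(p\log p)$ and $I=O(p^2\log^2p)$. I do not claim that the exponents in Theorem A are optimal, nor independence over $\mathbb C$.

For the second result, take Bohr–Sommerfeld submanifolds $(\Lambda_j,\iota_j,\zeta_j)$, $j=1,2$, of a compact $X$, with $d=d_1+d_2\ge1$. Put
$$Y=\{(y_1,y_2)\in\Lambda_1\times\Lambda_2:\iota_1y_1=\iota_2y_2\}.$$
Call a point of $Y$ *analytic* if, near it, $\iota_1$ and $\iota_2$ are real-analytic in some charts of $\Lambda_1,\Lambda_2$ and a common Darboux chart of $X$. The almost complex structure, metrics and amplitudes need only be smooth.

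Near $Y$ put $\lambda(y)=\langle\tau\zeta_1(y_1),\zeta_2(y_2)\rangle$, where $\tau$ is parallel transport along the shortest geodesic. For $y_0\in Y$ set
$$\rho_{y_0}(y)=\operatorname{dist}(\iota_1y_1,\iota_2y_2)^2+|\lambda(y)-\lambda(y_0)|.$$
Let $a_0$ be the supremum of those $a\geq0$ such that, for every $y_0\in Y$, the function $\rho_{y_0}^{-a}$ is integrable near $y_0$.

**Theorem B.** *Suppose that every point of $Y$ is analytic or clean. There are an integer $D\ge1$ and a finite set $\Xi\subset\lambda(Y)$ such that, for all amplitudes and every Toeplitz operator $T_{F,p}=P_pFP_p$, there is an asymptotic expansion to all orders*
$$\langle T_{F,p}s_{f_1,p},s_{f_2,p}\rangle\sim p^n\sum_{\lambda\in\Xi}\lambda^p\sum_{a\in\frac1D\mathbb Z,\ a\ge a_0}\ \sum_{b=0}^{d-1}c_{\lambda,a,b}\,p^{-a}(\log p)^b .$$

Tangencies, singular intersections and singular self-intersections are all allowed. For a clean intersection of dimension $l$ one has $a_0=(d-l)/2$, which is the exponent of [Io]. As in the clean case, the first coefficients may vanish.

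### 1.3 Method and credits

A real relation among the series produces an equivariant, locally constant function with polynomial values (§4). This idea belongs to Eichler–Shimura theory; see [Ka], [Kr], [BKK]. I do not claim novelty for the easy case $I=0$; compare [Wo] and [Kr].

We measure the complexity of these polynomials by an equivariant version of the shifted derivatives of [KKPS], using a Wronskian argument as in [NS] (§3). The main new tool is a dimension expansion theorem that is uniform over all non-elementary Fuchsian groups (§2). Other dimension expanders were constructed in [LZ] and [BY]. Our proof uses the Kempf–Ness function and the standard spin-addition projector. The bound in terms of $I$ comes from a thick–thin argument in the style of Margulis (§5).

Theorem B adapts the classical method of resolution of singularities and Mellin transforms [At], [AGV] to a non-analytic complex phase (§6).

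We use these standard facts on Fuchsian groups [Be].

- Distinct hyperbolic axes have no common endpoint.
- A discrete group preserving a set of one or two points of $\mathbb P^1(\mathbb C)$ is elementary.
- An elementary group $H$ is cyclic or infinite dihedral. If $|H|\ge3$, it has elements with $g^2\neq1$, and they all have the same fixed set $Z(H)\subset\mathbb P^1(\mathbb C)$.

## 2. Uniform dimension expansion

In §§2–4, $V_n$ denotes the complex polynomials of degree at most $n$, viewed as binary forms. The group $SL_2(\mathbb C)$ acts by $(g^{-1}f)(X)=(cX+d)^nf(gX)$, where $(c,d)$ is the bottom row of $g$.

Fix a subspace $W\subset V_n$ of dimension $r$, and put
$$M=r(n+1-r),\qquad \delta(g)=\dim(W+gW)-r .$$
Then $\delta(g^{-1})=\delta(g)$ and $\delta(gh)\le\delta(g)+\delta(h)$.

**Theorem 1.** *If $S$ generates a non-elementary discrete subgroup of $PSL_2(\mathbb R)$ and $n\geq 1$, then $\delta(s)\ge M/(384n)$ for some $s\in S$.*

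We may assume $1\le r\le n$. Give $V_n$ an $SU(2)$-invariant inner product. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $J_i$ be the Hermitian operator by which $\sigma_i/2$ acts. Thus $[J_1,J_2]=\sqrt{-1}\,J_3$, and cyclically, and $\sum J_i^2=\frac n2(\frac n2+1)$. For $\xi\in S^2$ write $\sigma_\xi=\sum\xi_i\sigma_i$ and $J_\xi=\sum\xi_iJ_i$.

**Lemma 2.** *If $P$ is an orthogonal projection of rank $r$ on $V_n$, then*
$$\sum_i\|(1-P)J_iP\|_{HS}^2\ge M/2.$$

*Proof.* The operator $B=\sum J_i\otimes\sigma_i$ satisfies $B^2+B=\frac n2(\frac n2+1)$. Hence $\Pi=(B+\frac n2+1)/(n+1)$ is an orthogonal projection. Put $\hat P=P\otimes1$ and $A=\hat P\Pi\hat P$, so that $0\le A\le1$. Since $\operatorname{tr}\sigma_i=0$ and $\operatorname{tr}\sigma_i\sigma_j=2\delta_{ij}$,
$$\operatorname{tr}A=r+\frac r{n+1},$$
$$\operatorname{tr}(A-A^2)=\|(1-\hat P)\Pi\hat P\|_{HS}^2=\frac2{(n+1)^2}\sum_i\|(1-P)J_iP\|_{HS}^2 .$$

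Put $t=r/(n+1)$. On the polytope of tuples $a_j\in[0,1]$ with sum $r+t$, the concave function $\sum a_j(1-a_j)$ attains its minimum at a vertex. At a vertex, one coordinate equals $t$ and the others are $0$ or $1$. Applying this to the eigenvalues of $A$ gives $\operatorname{tr}(A-A^2)\ge t(1-t)=M/(n+1)^2$. ∎

Let $\omega\in\Lambda^rV_n$ be a generator of $\Lambda^rW$.

**Lemma 3.** *There are unit vectors $v_1,\dots,v_M\in\mathbb C^2$ and $c\in\mathbb R$ such that, for all $g\in SL_2(\mathbb C)$,*
$$0\le\log\|g\omega\|-c-\sum_{j=1}^M\log\|gv_j\|\le M/2 .$$

*Proof.* The function $\Phi(g)=\log\|g\omega\|$ descends to hyperbolic space $\mathbb H^3=SU(2)\backslash SL_2(\mathbb C)$. The unit speed geodesics through the class of $g$ are $t\mapsto e^{t\sigma_\xi/2}g$. If $P$ projects orthogonally onto $gW$, then
$$\frac{d^2}{dt^2}\Big|_{t=0}\log\|e^{tJ_i}g\omega\|=2\|(1-P)J_iP\|_{HS}^2 .$$
By Lemma 2, $\Delta\Phi\ge M$ everywhere.

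Let $\bar\Phi(t)$ be the mean of $\Phi$ on the sphere of radius $t$ about the identity class. The divergence theorem gives $\sinh^2t\cdot\bar\Phi'(t)\ge M\int_0^t\sinh^2u\,du$. Integrating,
$$\bar\Phi(t)\ge\log\|\omega\|+\tfrac M2(t\coth t-1).\tag{1}$$

The largest eigenvalue of $J_\xi$ on $\Lambda^rV_n$ is $\sum_{i<r}(\frac n2-i)=M/2$, and it is simple. Let $e_\xi$ be a unit eigenvector. As $t\to\infty$, the quantity $e^{-tM/2}\|e^{tJ_\xi}\omega\|$ decreases to $|\langle\omega,e_\xi\rangle|$. Put
$$\Psi(\omega)=\int_{S^2}\log|\langle\omega,e_\xi\rangle|\,d\xi,$$
using the uniform probability measure. Monotone convergence and (1) give
$$\log\|\omega\|-M/2\le\Psi(\omega)\le\log\|\omega\|.\tag{2}$$
This holds for every non-zero decomposable vector, so also for $g\omega$.

The vectors $e_\xi$ lie in the unique irreducible summand $\operatorname{Sym}^M\mathbb C^2$ of $\Lambda^rV_n$. There they have the form $u_\xi^{\otimes M}$, with $u_\xi\in\mathbb C^2$ a unit vector. The orthogonal projection onto this summand is $SL_2(\mathbb C)$-equivariant. By (2) it does not kill $\omega$. The image of $\omega$ therefore factors as a symmetric product $Cv_1\cdots v_M$, with $C\ne0$ and $\|v_j\|=1$. Thus
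$$|\langle g\omega,e_\xi\rangle|=|C|\prod_j|\langle gv_j,u_\xi\rangle|.$$
By $SU(2)$-invariance of the measure, $\Psi(g\omega)=c+\sum\log\|gv_j\|$ for a constant $c$. Now apply (2) to $g\omega$. ∎

**Lemma 4.** *Let $S$ be as in Theorem 1. There are two hyperbolic words $g,h$ of length at most $6$ in $S^{\pm1}$, of the same translation length $L$, whose axes cross at an angle $\phi\in(0,\pi/2]$ with*
$$\sinh^2(L/2)\sin\phi\ge1/9.$$

*Proof.* The group is not abelian, so some word $a$ of length at most $2$ has $a^2\ne1$. Some $s\in S$ does not preserve the fixed set of $a$. Then $a$ and $b=sas^{-1}$ generate a non-elementary group. Lift them to $SL_2(\mathbb R)$ with the same trace $\tau\ne0$.

Write $\kappa(a,b)=\operatorname{tr}[a,b]-2$. For any two matrices of equal trace, the Fricke identity gives
$$\kappa(a,b)=-(\operatorname{tr}ab-2)(\operatorname{tr}ab^{-1}-2).\tag{3}$$
Our $a,b$ have no common fixed point, so $\kappa=\kappa(a,b)\ne0$.

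If $\kappa<0$, take $(g,h)=(a,b)$. If $\kappa>0$, we may assume $v=\operatorname{tr}ab^{-1}>2$, after inverting $b$ if necessary. Take $g=ab^{-1}$ and $h=b^{-1}a$. Then
$$\operatorname{tr}gh^{-1}-2=\kappa>0,\qquad\operatorname{tr}gh-2=v^2-4-\kappa=(v-2)\tau^2>0.$$
In both cases $g,h$ have equal traces and $\kappa(g,h)<0$. Two elements of $SL_2(\mathbb R)$ with commutator trace less than $2$ are hyperbolic with crossing axes [Go, §3.4].

Conjugate the crossing point to $\sqrt{-1}$. After changing signs and possibly inverting $h$, we have $g=e^{L\sigma_\xi/2}$ and $h=e^{L\sigma_\eta/2}$, where the angle between $\xi$ and $\eta$ is $\phi\le\pi/2$. Hence
$$\operatorname{tr}gh^{\pm1}-2=2\sinh^2(L/2)(1\pm\cos\phi).$$
Put $x=2\sinh^2(L/2)\sin\phi$. Then $\kappa(g,h)=-x^2$ and $0<\operatorname{tr}gh^{-1}-2\le x$.

Jørgensen's inequality [Jø] states that $|\operatorname{tr}^2A-4|+|\kappa(A,B)|\ge1$ whenever $A,B$ generate a non-elementary discrete group. For $(A,B)=(gh^{-1},h)$ it gives $x(x+4)+x^2\ge1$. So $x>2/9$. ∎

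*Proof of Theorem 1.* We may conjugate $S$ and translate $W$ by the same element. So assume that $g,h$ have the form used at the end of Lemma 4.

Let $t=16L$ and $G=g^{16}=e^{t\sigma_\xi/2}$. Both $G$ and $G^{-1}$ have norm $e^{nt/2}$ on $V_n$. The map $G$ multiplies the norms of top exterior vectors of $W$ and of $G^{-1}W$ by
$$\frac{\|G\omega\|}{\|\omega\|}\qquad\text{and}\qquad\frac{\|\omega\|}{\|G^{-1}\omega\|},$$
respectively. The intersection $W\cap G^{-1}W$ has codimension $\delta(G)$ in both spaces. So each of these two numbers is within a factor $e^{\delta(G)nt/2}$ of the corresponding number for the intersection. Therefore
$$\log\|G\omega\|+\log\|G^{-1}\omega\|-2\log\|\omega\|\le\delta(G)\,nt .$$

Let $\theta_j$ be the angle between $\xi$ and the unit vector $z_j=(\langle\sigma_iv_j,v_j\rangle)_{i=1}^3$. Then $\|G^{\pm1}v_j\|^2=\cosh t\pm\sinh t\cos\theta_j$. Lemma 3 gives
$$\frac12\sum_{j=1}^M\log(1+\sinh^2t\,\sin^2\theta_j)\le\delta(g^{16})\,nt+M.$$
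The same inequality holds for $h$ and $\eta$.

Each line $\mathbb Rz_j$ makes an angle at least $\phi/2$ with $\mathbb R\xi$ or with $\mathbb R\eta$. Put $\delta_*=\max(\delta(g^{16}),\delta(h^{16}))$. Adding the two inequalities gives
$$M\log\big(\sinh t\,\sin(\phi/2)\big)\le32\,\delta_*nL+2M .$$

Lemma 4 gives $L>0.65$ and $\sin(\phi/2)\ge\frac29e^{-L}$. Also $\sinh t\ge0.45e^t$. So the left side is at least $M(15L-\log10)$. Since $2+\log10<7L$, we get $\delta_*\ge M/(4n)$. Finally, $g^{16}$ and $h^{16}$ have word length at most $96$, and $\delta$ is subadditive. ∎

## 3. Sums of powers of quadratic forms

The Lie algebra $\mathfrak{sl}_2$ acts on $V_{2m}$ through the differential operators
$$e=\partial,\qquad h=X\partial-m,\qquad f=X^2\partial-2mX.$$
Let $\mathcal D_k$ be the space of differential operators spanned by products of at most $k$ of these, including the empty product. Then
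$$\dim\mathcal D_k=(k+1)^2.\tag{4}$$
Indeed, the products of exactly $j$ factors have leading terms $X^i\partial^j$, $0\le i\le2j$. Conversely, the commutation relations and the identity $h^2-fe=h+m(m+1)$ show that $\dim\mathcal D_j/\mathcal D_{j-1}\le2j+1$.

The group normalizes its Lie algebra, which acts by derivations on products of binary forms. So for $v\in V_{2m}$, $Q\in V_2$ and $k\le m$,
$$\mathcal D_k(gv)=g\,\mathcal D_kv,\qquad\mathcal D_kQ^m\subset Q^{m-k}V_{2k}.\tag{5}$$
In particular $\dim\mathcal D_kQ^m\le2k+1$.

**Lemma 5.** *Let $Q_1,\dots,Q_t\in V_2$ have $2t$ distinct roots in $\mathbb P^1(\mathbb C)$. Suppose that $k<t$ and $2m\ge t^2+2kt$. If $w=\sum c_iQ_i^m$ with all $c_i\ne0$, then $\dim\mathcal D_kw=(k+1)^2$.*

*Proof.* We first claim that non-zero forms $Q_i^{m-k}R_i$, with $R_i\in V_{2k}$ and distinct indices $i$, are linearly independent.

Otherwise take a minimal dependent family, with $s+1\le t$ members. Its span has dimension $s$. The Wronskian of this span is a non-zero binary form of degree $s(2m+1-s)$. It vanishes to order at least $m-k-s+1$ at each of the $2(s+1)$ roots involved. Hence
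$$2(s+1)(m-k-s+1)\le s(2m+1-s).$$
This gives $2m\le2k(s+1)+s^2+s-2<2kt+t^2$, a contradiction.

Now suppose $D\in\mathcal D_k$ and $Dw=0$. By (5) and the claim, $D$ kills each $Q_i^m$, and these $t$ functions are independent. A non-zero differential operator of order less than $t$ cannot have $t$ independent solutions. So $D=0$, and (4) finishes the proof. ∎

## 4. Consequences of a relation

Suppose that the series in Theorem A satisfy a non-trivial real relation. Discard the geodesics with coefficient zero. This does not increase $I$, $\ell$ or $\sum h_i$. Let $\mathcal A$ be the set of lines in the remaining orbits. It is $\Gamma$-invariant and locally finite. The relation reads
$$\sum_{\alpha\in\mathcal A}c_\alpha Q_\alpha(z)^{-p}=0,\tag{6}$$
where $\Gamma$ permutes the differentials $c_\alpha Q_\alpha^{-p}dz^p$. The $c_\alpha$ are real and bounded. They are non-zero by the parity assumption.

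A *chamber* is a component of $\mathbb H\setminus\bigcup\mathcal A$. Let $d(x,y)$ be the number of lines of $\mathcal A$ separating the chambers $x$ and $y$. This is a $\Gamma$-invariant metric. Put $m=p-1$.

**Lemma 6.** *There is a $\Gamma$-equivariant map $F$ from chambers to $V_{2m}$ such that*
$$F(y)-F(x)=\pi\binom{2m}m\sum_{\alpha\text{ separating }x,y}\pm c_\alpha Q_\alpha^m .\tag{7}$$
*Moreover, $F(x)=0$ if $x$ is a half-plane.*

*Proof.* Consider the $V_{2m}$-valued form
$$\eta_\alpha=c_\alpha Q_\alpha(w)^{-p}(X-w)^{2m}dw.$$
It is holomorphic on $\mathbb P^1(\mathbb C)$ away from the endpoints of $\alpha$, and real on the real line. For $z\in\mathbb H\setminus\alpha$ put
$$F_\alpha(z)=\operatorname{Im}\int_\xi^z\eta_\alpha,$$
where $\xi\in\partial\mathbb H$ is any point on the same side of $\alpha$ as $z$. The imaginary part is taken coefficientwise, and the result does not depend on $\xi$. The identity $(gX-gw)^2=g'(X)g'(w)(X-w)^2$ shows that this construction commutes with $PSL_2(\mathbb R)$.

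We show that $F(z)=\sum_\alpha F_\alpha(z)$ converges absolutely. By conjugation take $z=i=\sqrt{-1}$, and use an $SO(2)$-invariant norm on $V_{2m}$. If both endpoints of $\alpha$ lie outside $(-1,1)$, then
$$|Q_\alpha(iy)|\ge\tfrac12|Q_\alpha(i)|\qquad(0\le y\le1).\tag{8}$$
Any line not through $i$ can be rotated about $i$ to a semicircle $|w|=R>1$. Taking $\xi=0$ in that position gives $\|F_\alpha(i)\|\le C|Q_\alpha(i)|^{-p}$, with $C$ independent of $\alpha$. So $F$ is well defined and $\Gamma$-equivariant.

The difference $F_\alpha(z')-F_\alpha(z)-\operatorname{Im}\int_z^{z'}\eta_\alpha$ is zero unless $\alpha$ separates $z$ from $z'$. In that case it equals $\pm\pi\binom{2m}mc_\alpha Q_\alpha^m$. By equivariance it suffices to check this for $Q_\alpha(w)=w$, where integration over the upper unit semicircle gives
$$\operatorname{Im}\int_1^{-1}w^{-m-1}(X-w)^{2m}dw=(-1)^m\pi\binom{2m}mX^m.$$
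By (6), $\sum\eta_\alpha=0$. Summing over $\alpha$ shows that $F$ is constant on chambers and satisfies (7).

If $x$ is a half-plane, conjugate it to $\{|w|<2\}\cap\mathbb H$. Then $\xi=0$ serves for all $\alpha$. By (8) we may sum under the integral, so $F(i)=\operatorname{Im}\int_0^i\sum\eta_\alpha=0$. ∎

**Proposition 7.** *Assume (6). Let $S\subset\Gamma$ generate a non-elementary group $H$. Let $x$ be a chamber whose $H$-orbit is unbounded for $d$. Suppose that $d(x,sx)\le N$ for all $s\in S$, where $N\geq1$ is an integer. Then $p<10^7N^2$.*

*Proof.* Suppose $p\ge10^7N^2$. Put $T=2049N$ and $k=T-1$. Then $2m\ge4T^2$.

Let $W=\mathcal D_kF(x)\subset V_{2m}$ and $r=\dim W$. By (4), $r\le T^2\le 2m/4$. By (5) and (7), for $s\in S$,
$$sW=\mathcal D_kF(sx)\subset W+\sum_{\alpha\text{ separating }x,sx}\mathcal D_kQ_\alpha^m .$$
Hence $\delta(s)\le2NT$. Theorem 1 with $n=2m$ gives $\frac34r/384\le2NT$, that is,
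$$r\le1024NT.$$

Multiplying $g\in H$ on the right by an element of $S^{\pm1}$ changes $d(x,gx)$ by at most $N$. The orbit is unbounded, so some $g\in H$ has $t=d(x,gx)\in[T,T+N)$. Then $k<t$ and $t^2+2kt\le3(T+N)^2\le4T^2\le2m$.

Lemma 5 therefore applies to $w=F(gx)-F(x)$. Since $\mathcal D_kw\subset W+gW$,
$$T^2=\dim\mathcal D_kw\le2r\le2048NT.$$
This contradicts $T=2049N$. ∎

We will check unboundedness with the following observation.

**Lemma 8.** *If a line $\alpha\in\mathcal A$ crosses the axis of a hyperbolic element $g\in\Gamma$, then $d(x,g^jx)\to\infty$ for every chamber $x$.*

*Proof.* The fixed points of $g$ lie on opposite sides of $\alpha$. So there is $j_0$ such that $\alpha$ separates $g^{-a}x$ from $g^bx$ for all $a,b\ge j_0$. The distinct lines $g^a\alpha$, for $j_0\le a\le j-j_0$, then separate $x$ from $g^jx$. ∎

## 5. Proof of Theorem A

We keep the notation of §4 and derive a contradiction from (6).

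### 5.1 Part (a) when $I=0$

The lines are disjoint. If $\alpha$ bounds a chamber $x$, then $g_\alpha x=x$. So $F(x)$ is fixed by $g_\alpha$, which means $F(x)\in\mathbb CQ_\alpha^m$.

If $x$ has two boundary lines, it follows that $F(x)=0$. If it has only one, it is a half-plane, and again $F(x)=0$. Thus $F\equiv0$, contradicting (7) for two adjacent chambers.

### 5.2 Part (a) when $I\ge1$

Choose a connected component of $\bigcup\mathcal A$ that contains a crossing. Let $\mathcal A_0$ be its set of lines and $\Gamma_0$ its stabilizer in $\Gamma$. Every $\alpha\in\mathcal A_0$ is crossed by another line, and hence by infinitely many, periodically.

Fix $\alpha\in\mathcal A_0$ and one of its sides. Consider the curve at a small distance $\varepsilon$ from $\alpha$ on that side, oriented with $\alpha$ on its left. By periodicity and local finiteness, it meets exactly the lines that cross $\alpha$, once each and one at a time.

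The curve therefore visits a bi-infinite sequence of distinct chambers, with consecutive ones at distance $1$. These are exactly the chambers on that side whose closures meet $\alpha$. Call this sequence a *gallery* along $\alpha$. A *flag* is a pair $(\alpha,y)$, with $\alpha\in\mathcal A_0$ and $y$ in one of the two galleries along $\alpha$.

Send a flag $(\alpha,y)$ to $(\alpha,\beta)$, where $\beta$ is the line through which the curve leaves $y$. This map to ordered crossing pairs is equivariant and two-to-one. So the flags form at most $4I$ orbits under $\Gamma_0$. Here we use that an element of $\Gamma$ taking a line of $\mathcal A_0$ into $\mathcal A_0$ belongs to $\Gamma_0$.

Put $R=\lceil\sqrt{2I}\,\rceil$ and $N=2R+2$, so that $N\le6\sqrt I$. For a chamber $x$ let
$$H_u(x)=\langle g\in\Gamma_0: d(x,gx)\le u\rangle .$$

**Step 1: $|H_{2R}(x)|\ge3$ for every chamber $x$ in a gallery.**

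Write the gallery as $(x_j)_{j\in\mathbb Z}$, with $x_0=x$. For $1\le j\le R$, let $\beta_j$ separate $x_{j-1}$ from $x_j$. These two chambers lie in the two galleries along $\beta_j$. Walking along those galleries in both directions produces at least
$$\big(2(R-j+1)+1\big)+\big(2(R-j)+1\big)=4(R-j+1)$$
flags $(\beta_j,y)$ with $d(x,y)\le R$.

The negative half of the gallery gives as many again, on different lines. In total we obtain $4R(R+1)>8I$ flags, so three of them lie in one orbit. Write them as $(\beta,y)$, $g(\beta,y)$ and $g'(\beta,y)$. The elements $1,g,g'$ are distinct, and
$$d(x,gx)\le d(x,gy)+d(gy,gx)\le2R.$$
The same holds for $g'$.

**Step 2: $H_N(x)$ is non-elementary for some $x$.**

Suppose not. By Step 1, the set $Z_x=Z(H_{2R}(x))$ is defined for every chamber $x$ in a gallery. It satisfies $Z_{gx}=gZ_x$ for $g\in\Gamma_0$.

If $x,y$ are consecutive in a gallery, then $H_{2R}(x)$ and $H_{2R}(y)$ both lie in the elementary group $H_N(x)$. Hence $Z_x=Z_y$. So $Z_x$ is constant along each gallery.

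Take $x$ whose closure contains the crossing point of two lines $\alpha,\beta\in\mathcal A_0$. The element $g_\alpha$ preserves each gallery along $\alpha$, so it preserves the finite non-empty set $Z_x$. Thus $Z_x$ consists of endpoints of $\alpha$. In the same way it consists of endpoints of $\beta$, a contradiction.

**Step 3: this group $H=H_N(x)$ has an unbounded orbit.**

By Lemma 4, $H$ contains hyperbolic elements $g,h$ with crossing axes. The connected set $\bigcup\mathcal A_0$ is $h$-invariant, so it has points on both sides of the axis of $g$. Some line of $\mathcal A_0$ therefore meets that axis. Either this line crosses the axis, or it equals the axis and is crossed by another line of $\mathcal A_0$. In both cases Lemma 8 applies.

Proposition 7 now gives $p<10^7N^2\le3.6\cdot10^8I$. This proves (a).

### 5.3 Part (b)

Fix a finite generating set $S$ of $\Gamma$. Fix a closed disc $K$ that contains a small open disc and its images under $S$. Let $K'$ be the closed $1$-neighbourhood of $K$, and let $\nu=\#\{g\in\Gamma:gK'\cap K'\ne\emptyset\}$. These choices depend only on $\Gamma$.

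The lines of $\mathcal A$ have total length at most $\nu\ell$ inside $K'$. Each line that meets $K$ contributes at least $2$. So some chamber $x$ has $d(x,sx)\le\nu\ell/2$ for all $s\in S$.

Since $\Gamma$ has finite covolume, the endpoint pairs of its hyperbolic axes are dense in $\partial\mathbb H\times\partial\mathbb H$. By Lemma 8, the orbit of $x$ is unbounded. Proposition 7 gives (b), with $C_\Gamma=10^7\nu^2$.

### 5.4 Part (c)

Put $h=\sum h_i$. A line of $\mathcal A$ that reaches height $1$ has conjugate quadratic irrational endpoints $u'<u$ with $u-u'\ge2$. After an integer translation, $-1<u'<0$ and $u>1$.

By Galois' theorem, the continued fraction of $u$ is then purely periodic. By Serret's theorem, its period is a cyclic shift of the period of one of the two endpoints of a fixed line in the same orbit. These two periods are reverses of each other. So the lines reaching height $1$ fall into at most $2h$ classes under integer translations.

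Take $z=iy$ on no line, with $y>1$ close to $1$. At most two lines in each class separate $z$ from $z+1$. A line separating $z$ from $-1/z$ passes through $i$, and at most two lines in each class do so.

Proposition 7 therefore applies to the two standard generators with $N=4h$, the orbit being unbounded as in (b). It gives $p<1.6\cdot10^8h^2$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

This section is independent of §§2–5. Again $\dim X=2n$ and $d=d_1+d_2$.

### 6.1 A model integral

**Lemma 9.** *Let $\psi(u)=u^\mu w(u)$ near $0$ in $[0,\infty)^d$, where $\mu\ne0$ is a multi-index, $w$ is smooth, $w(0)\ne0$ and $\operatorname{Re}w\ge0$. For smooth $A$ supported in a sufficiently small fixed neighbourhood of $0$, the integral*
$$\mathcal I(p)=\int_{u\ge0}e^{-p\psi}A\,du$$
*has a full asymptotic expansion in terms $p^{-a}(\log p)^b$, with $0\le b<d$ and $a\mu_i\in\mathbb Z_{>0}$ for some $i$.*

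*If $|\psi|^{-s}A$ is integrable for all $0<s<a_1$, then only exponents $a\ge a_1$ occur.*

*Proof.* For small $\operatorname{Re}s>0$ put
$$\mathcal M_A(s)=\Gamma(s)\int_{u\ge0}u^{-s\mu}w^{-s}A\,du,$$
where $\Gamma(s)$ is Euler's function. Repeated integration by parts in each $u_i$ continues $\mathcal M_A$ meromorphically to $\operatorname{Re}s>0$. Its poles have order at most $d$, and lie at points where $s\mu_i\in\mathbb Z_{>0}$ for some $i$.

Since $|\arg w|\le\pi/2$, the $u$-derivatives of $w^{-s}$ of order $j$ are $O((1+|s|)^je^{\pi|\operatorname{Im}s|/2})$ in vertical strips. By Stirling's formula, $\mathcal M_A(s)=O(|s|^C)$ in each strip for $|\operatorname{Im}s|\ge1$. The exponent $C$ depends on the strip but not on $A$.

Say $\mu_1>0$. Then $u_1\partial_1\psi=\chi\psi$, where $\chi=\mu_1+u_1\partial_1w/w$ does not vanish near $0$. Integration by parts gives
$$s\,\mathcal M_A(s)=\mathcal M_{A'}(s),\qquad A'=\partial_1(u_1A/\chi).$$
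Iterating, $\mathcal M_A$ decays faster than any power of $|\operatorname{Im}s|$ in each strip.

These estimates are uniform when $w$ is replaced by $w+\eta$, with $0\le\eta\le1$. For $\eta>0$, Mellin inversion for $e^{-z}$ and Fubini's theorem give
$$\mathcal I(p)=\frac1{2\pi i}\int_{\operatorname{Re}s=\varepsilon}\mathcal M_A(s)\,p^{-s}ds$$
for small $\varepsilon>0$. By dominated convergence this also holds for $\eta=0$.

Moving the contour to the right gives the expansion. Under the last hypothesis, $\mathcal M_A$ has no poles in $0<\operatorname{Re}s<a_1$. ∎

### 6.2 Reduction to the model

By the reproducing property [Io, Proposition 3.4], the product in Theorem B equals
$$\int_{\Lambda_1\times\Lambda_2}\big\langle T_{F,p}(\iota_2y_2,\iota_1y_1)\,\zeta_1^pf_1(y_1),\ \zeta_2^pf_2(y_2)\big\rangle\,dv_{\Lambda_1}dv_{\Lambda_2}.$$

We use the off-diagonal expansion that originates in [MM], in the form of [Io, Lemma 2.6]. The kernel is $O(p^{-\infty})$ away from the diagonal. In a Darboux chart, for every $K$ there is $k$ such that, locally uniformly,
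$$T_{F,p}(x_2,x_1)=p^ne^{-\frac{\pi p}2|Z|_{x_2}^2}\sum_{r=0}^kp^{-r/2}B_r(x_1,x_2;\sqrt p\,Z)\otimes\tau^{\otimes p}+O(p^{-K}).\tag{9}$$
Here $Z=x_1-x_2$ and $|Z|_x^2=\omega(Z,J_xZ)$. The map $\tau$ is parallel transport in $L$ along the straight segment from $x_1$ to $x_2$. Each $B_r$ is a polynomial in its last argument, with smooth coefficients.

To obtain (9), apply the cited lemma in affine charts centred at $x_2$. Outside the shrinking neighbourhood used there, both the kernel and the main term are $O(p^{-\infty})$. Using segments instead of geodesics changes $\tau$ by $O(|Z|^3)$, which does not affect $a_0$.

Fix $y_0\in Y$, and use the charts given by the hypothesis. Choose a unit frame of $L$ in which $\nabla=d-2\pi i\vartheta$, with $\vartheta=\frac12\omega(x,dx)$. Then $\zeta_j=e^{2\pi iS_j}$ with $dS_j=\iota_j^*\vartheta$, and $\tau=e^{\pi i\omega(x_1,x_2)}$. With $x_j=\iota_j(y_j)$, it follows that
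$$\langle\tau\zeta_1,\zeta_2\rangle=\lambda(y_0)e^{iS},\qquad S(y_0)=0,\qquad dS=\pi\,\omega(Z,dx_1+dx_2),\tag{10}$$
for a real function $S$. Put
$$\varphi=\tfrac\pi2|Z|_{x_2}^2-iS.$$
Then $\operatorname{Re}\varphi\ge0$ and $|\varphi|\asymp\rho_{y_0}$.

By (9), the contribution of a small neighbourhood of $y_0$ is, up to $O(p^{-K})$, a finite sum of terms
$$\lambda(y_0)^p\,p^{\,n-r/2+|\beta|/2}\int e^{-p\varphi}Z^\beta A_{r,\beta}(y)\,dy,\tag{11}$$
where $r\ge0$ and $A_{r,\beta}$ is smooth with compact support.

*Analytic points.* Here $Z$ and $S$ are analytic. The analytic function $\mathcal N=|Z|^4+S^2$, defined with the Euclidean norm, vanishes at $y_0$. It is not identically zero, because $d\ge1$ and the $\iota_j$ are immersions.

By Hironaka's theorem (see [At], [AGV]), there is a proper analytic map $\sigma$ from a manifold onto a neighbourhood of $y_0$ with the following properties. It is an isomorphism over $\{\mathcal N\ne0\}$. Near each point of $\sigma^{-1}(y_0)$, both $\mathcal N\circ\sigma$ and the Jacobian of $\sigma$ are monomials times non-vanishing functions, in suitable centred coordinates $u$.

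Since $\mathcal N\ge0$, the first monomial is $u^{2\mu}$, with $\mu\ne0$. The analytic functions $(Z_iZ_j)\circ\sigma$ and $S\circ\sigma$ are $O(|u^\mu|)$, so they are divisible by $u^\mu$. Therefore $\varphi\circ\sigma=u^\mu w$ with $w$ smooth. Since $|\varphi|^2\asymp\mathcal N$, we have $w(0)\ne0$.

Cover the compact set $\sigma^{-1}(y_0)$ by finitely many small charts of this kind. By properness, they cover the preimage of a neighbourhood of $y_0$. Take a partition of unity and split each chart into orthants. After reflecting coordinates, each piece of (11) has the form in Lemma 9.

*Clean points.* Here $Y$ is a submanifold near $y_0$, and $|Z|\asymp\operatorname{dist}(y,Y)$. By (10), $S=O(\operatorname{dist}(y,Y)^2)$. In polar coordinates normal to $Y$, with radius $u_1$, we get $\varphi=u_1^2w$ with $w$ smooth and $\operatorname{Re}w>0$. So Lemma 9 applies again.

*The exponents.* In each chart, $|\varphi|$ and the absolute Jacobian are comparable to monomials. So integrability of $|\varphi|^{-s}$ against the Jacobian near the centre is equivalent to integrability on the whole small chart. By definition of $a_0$, it holds for $s<a_0$.

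Since $|Z^\beta|\le C|\varphi|^{|\beta|/2}$, Lemma 9 shows that the integral in (11) contains only exponents at least $a_0+|\beta|/2$. Thus (11) expands in terms $\lambda(y_0)^pp^{n-a}(\log p)^b$ with $a\ge a_0$ and $b<d$.

Finally, cover the compact set $Y$ by finitely many of these neighbourhoods, and sum with a partition of unity. Let $\Xi$ be the set of values $\lambda(y_0)$ that occur. Let $D$ be an even common multiple of all the non-zero $\mu_i$. These choices do not depend on $K$, on $F$ or on the amplitudes. The coefficients of each local contribution do not depend on $K$, by uniqueness of asymptotic expansions. Since $K$ is arbitrary, Theorem B follows. ∎

**Example.** In the flat model with $n=1$, take $\Lambda_1=\{v=0\}$ and $\Lambda_2=\{v=H'(u)\}$, where $H=u^k$ and $k\ge3$. Then $a_0=\frac12+\frac1k$. For $f_1=1$, the Gaussian integral over $\Lambda_1$ leaves
$$\sqrt{2p}\int e^{2\pi ipH-\pi pH'^2}A(u)\,du .$$
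If $A(0)\neq0$, this is asymptotic to a non-zero multiple of $p^{1/2-1/k}$. So the exponent $n-a_0$ is attained, and fractional powers do occur.
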